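\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Disintegration of sublinear expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cE$ be the upper expectation of an analytic set of probabilities on a Polish space, and let $\cG$ be a countably generated $\sigma$-field. This article determines when $\cE$ can be disintegrated, that is, when its priors are generated by a set-valued kernel whose conditional sublinear expectation has the tower property. Under Martin's axiom and the negation of the continuum hypothesis, this happens if and only if the priors are stable under pasting into almost every component of a mixture. No domination, compactness, or continuity is required, and the kernels can be chosen consistently for all such $\sigma$-fields at once. For weakly closed sets the continuum hypothesis is also sufficient, and the criterion reduces to Delbaen's m-stability. The general theorem is independent of ZFC: it fails in the constructible universe and in the random real model. Within ZFC, it is shown that for arbitrary analytic kernels the tower property is equivalent to stability of the maximal representing sets under conditioning and pasting.
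\end{abstract}

\maketitle

\section{Introduction}

A probability on a Polish space can always be disintegrated: its conditional expectation exists and is given by a kernel. For a sublinear expectation both statements may fail. Deciding when they hold amounts to deciding which models of uncertainty admit dynamic programming.

Throughout, $\Omega$ is Polish, $\cF$ is its Borel $\sigma$-field, and $\cG\subset\cF$ is a countably generated $\sigma$-field with atoms $[\omega]_\cG$. The Borel probabilities on $\Omega$ are denoted by $\fP(\Omega)$ and the bounded upper semianalytic functions by $\cL(\cF)$. A nonempty set $\cP\subset\fP(\Omega)$ has the upper expectation
\[ \cE(X):=\sup_{P\in\cP}E_P[X]. \]
Call $\cP$ \emph{saturated} if it contains every probability $Q$ with $E_Q[X]\le\cE(X)$ for all bounded Borel $X$. Call it a \emph{set of priors} if it is nonempty, analytic, and saturated. Saturation is only a normalization, as each nonempty analytic set has the same upper expectation as exactly one set of priors (Corollary \ref{cor:sat}).

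In the spirit of Kolmogorov's definition, a \emph{conditional expectation} of $\cE$ given $\cG$ assigns to each bounded Borel $X$ a bounded $\cG$-universally measurable function $\cE(X|\cG)$ such that
\begin{equation}\label{eq:def}
\cE(1_AX+Y)=\cE\big(1_A\cE(X|\cG)+Y\big)
\end{equation}
for all $A\in\cG$ and all bounded $\cG$-measurable $Y$. Let $P_\cG$ be the regular conditional probability of $P$, and for $A\in\cG$ define the pasting
\[ P\otimes_AQ:=\int_AQ_\cG(\omega)\,P(d\omega)+\int_{A^c}P_\cG(\omega)\,P(d\omega). \]
Write $P\ll_AQ$ if every $Q$-null set in $\cG$ which is contained in $A$ is $P$-null. The set $\cP$ is \emph{pairwise stable}, or m-stable, if $P\otimes_AQ\in\cP$ whenever $P,Q\in\cP$ and $P\ll_AQ$. In the presence of a reference measure the existence problem has a classical answer \cite{delbaen}, see also \cite{epstein}. In the present terminology it reads as follows.

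\begin{theorem*}[Delbaen]
Let $\cP$ be a set of priors which is dominated by a single probability. Then $\cE$ has a conditional expectation given $\cG$ if and only if $\cP$ is pairwise stable.
\end{theorem*}

Without a reference measure, the conditional expectation should satisfy
\begin{equation}\label{eq:agg}
\cE(X|\cG)=\esssup_{Q\in\cP,\ Q=P\text{ on }\cG}E_Q[X|\cG]\qquad P\text{-a.s.~for every }P\in\cP,
\end{equation}
and it is unclear whether one function can do so for uncountably many singular $P$. The standard constructions \cite{bouchard,nvh} avoid this aggregation problem by taking a set-valued kernel as given and building $\cP$ from it. The aim here is to go in the opposite direction, from $\cP$ to the kernel.

By a \emph{kernel} is meant a set-valued mapping $\cP_\cG\colon\Omega\rightsquigarrow\fP(\Omega)$ which is constant on atoms and for which the members of $\cP_\cG(\omega)$ are carried by $[\omega]_\cG$. No measurability is imposed. Put
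\[ \cP\otimes\cP_\cG:=\{P: P\text{ agrees on }\cG\text{ with a member of }\cP,\ P_\cG(\cdot)\in\cP_\cG(\cdot)\ P\text{-a.s.}\}. \]
A \emph{disintegration} of $\cE$ is a kernel with nonempty values such that $\cP=\cP\otimes\cP_\cG$ and such that, for each $X\in\cL(\cF)$, the function
\begin{equation}\label{eq:kernel}
\cE(X|\cG)(\omega):=\sup_{P\in\cP_\cG(\omega)}E_P[X]
\end{equation}
is $\cG$-universally measurable and satisfies $\cE(X)=\cE(\cE(X|\cG))$. Then \eqref{eq:def} holds as well, because $\cE(1_AX+Y|\cG)=1_A\cE(X|\cG)+Y$.

Pairwise stability turns out to be too weak in general (Example \ref{ex:lines}). The right condition involves \emph{mixtures} $\bar P=\int P\,m(dP)$, where $m$ is a probability on $\cP$. Call $\cP$ \emph{stable} if, for every such $m$, every $Q\in\cP$, and every $A\in\cG$,
\[ \bar P\ll_AQ\quad\text{implies}\quad P\otimes_AQ\in\cP\ \text{ for $m$-almost every }P. \]
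Dirac measures $m$ give back pairwise stability. With $\fc$ the cardinality of the continuum, consider the axiom
\begin{itemize}
\item[(M)] a union of fewer than $\fc$ Lebesgue null sets is a null set.
\end{itemize}
It follows from the continuum hypothesis (CH). It also follows from Martin's axiom, which is consistent with the failure of CH \cite{martin}. The main result is the following.

\begin{theorem}\label{thm:main}
Assume {\rm(M)} and that CH fails. For every set of priors $\cP$, the following are equivalent.
\begin{itemize}
\item[(i)] $\cP$ is stable.
\item[(ii)] $\cP=\cP\otimes\cP_\cG$ for some kernel $\cP_\cG$.
\item[(iii)] $\cE$ has a disintegration.
\end{itemize}
In this case every conditional expectation of $\cE$ given $\cG$ satisfies \eqref{eq:agg}.
\end{theorem}

Theorem \ref{thm:dynamic} below gives more. The kernels can be chosen for all $\sigma$-fields at which $\cP$ is stable, in such a way that the tower property holds between any two nested ones.

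Every nonempty, convex, and weakly closed set is a set of priors. For these sets Delbaen's theorem holds word for word.

\begin{theorem}\label{thm:closed}
Assume {\rm(M)}, and let $\cP$ be nonempty, convex, and weakly closed. Then {\rm(i)}, {\rm(ii)}, {\rm(iii)} are equivalent to each other and to each of the following.
\begin{itemize}
\item[(iv)] $\cP$ is pairwise stable.
\item[(v)] $\cE$ has a conditional expectation given $\cG$.
\end{itemize}
\end{theorem}

Axioms beyond ZFC usually enter quasi-sure analysis through medial limits, which exist under CH \cite{meyer,nutz}. The next result shows that Theorem \ref{thm:main} needs some additional axiom, and that CH is not enough. It also shows that one has to leave the upper semianalytic functions.

\begin{theorem}\label{thm:sharp}
The equivalence in Theorem \ref{thm:main} is independent of ZFC, provided ZFC is consistent. More precisely:
\begin{itemize}
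\item[(a)] Under G\"odel's axiom $V=L$, there is a stable set of priors for which {\rm(ii)} fails and which has no conditional expectation.
\item[(b)] In the random real model, there is a stable Borel set of priors without a disintegration.
\item[(c)] In ZFC, there are a weakly closed stable set of priors and a bounded continuous $X$ such that, for every conditional expectation, $\cE(X|\cG)$ fails to be upper semianalytic.
\end{itemize}
\end{theorem}

If an analytic kernel is given in advance, no additional axiom is needed. The last result characterizes the tower property as in \cite[Theorem 1.2]{bartl}, without the compactness, continuity, and Borel assumptions made there.

\begin{theorem}\label{thm:tower}
Let $\cP$ be a set of priors, and let $\cE(\cdot|\cG)$ be given by \eqref{eq:kernel} for some kernel with nonempty values and analytic graph. Let $\cP_\cG(\omega)$ be the saturated set which represents $\cE(\cdot|\cG)(\omega)$. Then $\cP_\cG$ has analytic graph, and $\cE(\cdot)=\cE(\cE(\cdot|\cG))$ on $\cL(\cF)$ if and only if $\cP=\cP\otimes\cP_\cG$.
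\end{theorem}

The proof of Theorem \ref{thm:main} rests on two facts which concern all priors simultaneously. The essential supremum formed under one measure has a version which dominates $E_Q[X|\cG]$ under every prior $Q$. Further, after one null set is discarded, the conditional laws of one prior can be pasted into every other prior, including the singular ones. The kernel is assembled from these conditional laws by transfinite recursion.

\vspace{0.5em}

The starting point of this article is the work of Bartl \cite{bartl}. There a conditional nonlinear expectation is given, and its representation and tower property are characterized under compactness. Dynamic versions, also under compactness, are in \cite{criens,park}. Aggregation as in \eqref{eq:agg} is a standing assumption in \cite[Section 4]{nutzsoner}. Aggregation theorems are known for separable families of volatilities \cite{stz} and for models which split into dominated pieces \cite{cohen,klein}. In the latter setting Cohen \cite{cohen} relates conditional sublinear expectations to pasting.

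Several ideas are borrowed from other areas. The main tool is a separation theorem from gambling theory \cite{dellacherie,dm,maitra}, and Theorem \ref{thm:tower} is close to the results of Maitra and Sudderth \cite{maitra} on saturated gambling houses. The recursion is in the spirit of the constructions of universally measurable functions in \cite{mpw,meyer}. The two notions of stability parallel pairwise sufficiency and Bayes sufficiency in statistics, and Theorem \ref{thm:sharp}(c) is a weakly closed relative of the examples in \cite{blackwell,br}.

\vspace{0.5em}

Section \ref{sec:main} contains the proofs of Theorems \ref{thm:main}, \ref{thm:closed}, and \ref{thm:tower}. Section \ref{sec:app} applies them on path space and proves Theorem \ref{thm:sharp}. The two appendices collect the required facts on analytic sets and prove the separation theorem.

\section{Main results}\label{sec:main}

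Write $\cG=\sigma(\phi)$ with a Borel map $\phi\colon\Omega\to S:=\{0,1\}^{\mathbb N}$. Fix a version of $P_\cG(\omega)$ which is a Borel function of $(P,\phi(\omega))$, see \cite[Proposition 7.27]{bs}. Then $E_P[X|\cG]:=E_{P_\cG(\cdot)}[X]$ is defined everywhere, and $P\otimes_AQ$ is defined for all $P$, $Q$, and $A\in\cG$. The set
\[ \Omega_Q:=\{\omega: Q_\cG(\omega)([\omega]_\cG)=1\}\in\cG \]
has full $Q$-measure. If $P(A\setminus\Omega_Q)=0$, then $P\otimes_AQ$ agrees with $P$ on $\cG$ and has conditional law $Q_\cG$ on $A$ and $P_\cG$ on $A^c$.

A function is $\cG$-universally measurable if it is measurable for the $\mu$-completion of $\cG$ for every $\mu\in\fP(\Omega)$. Exceptional null sets in statements about objects which are constant on atoms are always taken in $\cG$. The supremum norm of a function and the total variation norm of a measure are both written $\|\cdot\|$. Note that saturated sets are closed under mixtures and under limits in total variation. In this section $\cP$ is a set of priors, and additional axioms are used only where stated.

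\subsection{Pasting and essential suprema}

If $\cP$ is weakly closed, the Hahn--Banach theorem and the Lindel\"of property provide continuous functions $X_k$ with $\|X_k\|\le1/2$ such that
\begin{equation}\label{eq:closed}
\cP=\{P\in\fP(\Omega): E_P[X_k]\le0\text{ for all }k\in\mathbb N\}.
\end{equation}

\begin{lemma}\label{lem:easy}
\begin{itemize}
\item[(a)] If $\cE(\cdot|\cG)$ is a conditional expectation, then $E_Q[X|\cG]\le\cE(X|\cG)$ $Q$-a.s.~for all $Q\in\cP$ and bounded Borel $X$, and $\cP$ is pairwise stable.
\item[(b)] If $\cP=\cP\otimes\cP_\cG$ for a kernel $\cP_\cG$, then $\cP$ is stable.
\item[(c)] If $\cP$ is weakly closed and pairwise stable, then it is stable.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose a bounded $\cG$-measurable $Y\ge\cE(X|\cG)$ with equality $Q$-a.s. For $A\in\cG$, \eqref{eq:def} gives $E_Q[1_A(X-Y)]\le\cE(1_A(\cE(X|\cG)-Y))\le0$, which is the first claim. If $P\in\cP$ and $P\ll_AQ$, it follows that $E_{P\otimes_AQ}[X]\le E_P[\cE(X|\cG)]\le\cE(X)$. Hence $P\otimes_AQ\in\cP$ by saturation.

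(b) Let $m,Q,A$ be as in the definition of stability, with $\bar P\ll_AQ$. One has $Q_\cG\in\cP_\cG$ outside a $Q$-null set $N\in\cG$. Since $\bar P(A\cap N)=0$, also $P(A\cap N)=0$ for $m$-almost every $P$. For these $P$ the pasting belongs to $\cP\otimes\cP_\cG$.

(c) Let $m,Q,A$ be as before. For a Borel set $H\subset\cP$ with $m(H)>0$, the mixture $\bar P_H$ under $m(\cdot|H)$ lies in $\cP$ and satisfies $\bar P_H\ll_AQ$. Therefore
\[ \int_HE_{P\otimes_AQ}[X_k]\,m(dP)=m(H)\,E_{\bar P_H\otimes_AQ}[X_k]\le0. \]
Thus the integrand is nonpositive $m$-almost everywhere for each $k$, and \eqref{eq:closed} applies.
\end{proof}

Universal measurability requires essential suprema also under measures which are not priors. For $\mu,Q\in\fP(\Omega)$, let $D(\mu,Q)\in\cG$ be the set where the $\cG$-densities of $\mu$ and $Q$ with respect to $\mu+Q$ are both positive. On this set, the restrictions of $\mu$ and $Q$ to $\cG$ are equivalent. For $X\in\cL(\cF)$ put
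\[ Y_\mu(X|\cG):=\mu\text{-}\esssup_{Q\in\cP}
\begin{cases} E_Q[X|\cG]&\text{on }D(\mu,Q),\\ -\infty&\text{elsewhere},\end{cases} \]
and fix a $\cG$-measurable version with values in $\{-\infty\}\cup[-\|X\|,\|X\|]$.

\begin{lemma}\label{lem:opt}
Let $\cP$ be pairwise stable, $P\in\cP$, $\mu\in\fP(\Omega)$, $X\in\cL(\cF)$, and $\varepsilon>0$. There is $Q\in\cP$ with $Q=P$ on $\cG$ and
\[ E_Q[X|\cG]\ge Y_\mu(X|\cG)-\varepsilon\qquad P\text{-a.s.~on }D(\mu,P). \]
In particular, $Y_P(X|\cG)$ is the right hand side of \eqref{eq:agg}, and
\begin{equation}\label{eq:sandwich}
E_P[X]\le E_P[Y_P(X|\cG)]\le\cE(X).
\end{equation}
\end{lemma}

\begin{proof}
The essential supremum is attained along a countable family $Q^n\in\cP$. So, up to a null set, $D(\mu,P)$ is the disjoint union of sets $A_n\in\cG$ with $A_n\subset D(\mu,P)\cap D(\mu,Q^n)$ on which $E_{Q^n}[X|\cG]\ge Y_\mu(X|\cG)-\varepsilon$. As $P\ll_{A_n}Q^n$, the successive pastings $(\cdots(P\otimes_{A_1}Q^1)\cdots)\otimes_{A_n}Q^n$ belong to $\cP$. They converge in total variation, and the limit is the required $Q$. For the last assertions take $\mu=P$.
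\end{proof}

\subsection{Bounds which hold under all priors}

Stability only gives information on almost every component of a mixture. The following lemma turns this into information on every prior.

\begin{lemma}\label{lem:exchange}
Let $\mu\in\fP(\Omega)$ and let $U$ be an analytic set. Let the subprobabilities $\nu_u$ on $\Omega$ and the numbers $a_u\in[0,1]$ be Borel functions of $u\in U$. Assume that for every probability $m$ on $U$ there is $D\in\cG$ with $\mu(D)=1$ and $\nu_u(D)\le a_u$ for $m$-almost every $u$. Then there is $D\in\cG$ with $\mu(D)=1$ and $\nu_u(D)\le a_u$ for all $u\in U$.
\end{lemma}

\begin{proof}
One may assume $U\ne\emptyset$. Apply Theorem \ref{thm:sep} to the images of $2^n\mu$ and $\nu_u$ under $\phi$. By assumption the right hand side there is nonpositive. Hence there are $\cG$-measurable $f_n\colon\Omega\to[0,1]$ with
\[ 2^nE_\mu[1-f_n]+\int f_n\,d\nu_u\le a_u+2^{-n}\qquad\text{for all }u\in U. \]
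In particular $\sum_nE_\mu[1-f_n]<\infty$, so that $D:=\{f_n\to1\}$ has full $\mu$-measure. Fatou's lemma gives $\nu_u(D)\le a_u$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\cP$ be stable, $\mu\in\fP(\Omega)$, and $X\in\cL(\cF)$. There is a $\cG$-measurable function $Z_\mu(X|\cG)\colon\Omega\to[-\infty,\|X\|]$ which equals $Y_\mu(X|\cG)$ $\mu$-a.s.~and satisfies
\[ E_P[X|\cG]\le Z_\mu(X|\cG)\qquad P\text{-a.s.~for every }P\in\cP. \]
\end{proposition}

\begin{proof}
Write $Y:=Y_\mu(X|\cG)$ and $B_P:=\{E_P[X|\cG]>Y\}$. The relation $\omega\in B_P$ is analytic in $(P,\phi(\omega))$. The main step is to show that for each probability $m$ on $\cP$ there is $D'\in\cG$ with
\begin{equation}\label{eq:step}
\mu(D')=1\quad\text{and}\quad P(D'\cap B_P)=0\ \text{ for $m$-almost every }P.
\end{equation}
For this step the relation may be assumed Borel, after removing a null set for the measure $m(dP)P(d\omega)$. Let $\bar P\in\cP$ be the mixture and put $D:=D(\mu,\bar P)\cap\{Y>-\infty\}$. This set differs from $D(\mu,\bar P)$ by a $(\mu+\bar P)$-null set. Given $\varepsilon>0$, Lemma \ref{lem:opt} yields $Q\in\cP$ with $Q=\bar P$ on $\cG$ and $E_Q[X|\cG]\ge Y-\varepsilon$ $\bar P$-a.s.~on $D$.

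For $m$-almost every $P$ this inequality holds $P$-a.s.~on $D$, one has $P(\Omega_Q)=1$, and stability gives $P\otimes_\Omega Q\in\cP$. Pasting $P$ back in on $B_P$ shows that
\[ P':=P\otimes_{B_P^c}Q=(P\otimes_\Omega Q)\otimes_{B_P}P\in\cP. \]
The mixture $\bar P':=\int P'\,m(dP)$ lies in $\cP$ and agrees with $\bar P$ on $\cG$. By the definition of $Y$,
\[ 0\ge E_{\bar P'}[1_D(X-Y)]\ge\int E_P\big[1_{D\cap B_P}(E_P[X|\cG]-Y)\big]\,m(dP)-\varepsilon. \]
Letting $\varepsilon\downarrow0$ gives $P(D\cap B_P)=0$ for $m$-almost every $P$. Off $D$, the measures $\mu$ and $\bar P$ are singular on $\cG$. So \eqref{eq:step} holds with $D'$ the union of $D$ and a $\bar P$-null set.

Now let $U$ be the analytic set of pairs $(P,\nu)$ where $P\in\cP$ and $\nu\le P$ is a measure carried by $B_P$. By \eqref{eq:step}, Lemma \ref{lem:exchange} applies with $\nu_{(P,\nu)}=\nu$ and $a=0$. Taking $\nu=P(\cdot\cap B_P)$ in its conclusion, one obtains $D''\in\cG$ with $\mu(D'')=1$ and $P(D''\cap B_P)=0$ for all $P\in\cP$. Let $Z_\mu(X|\cG)$ be $Y$ on $D''$ and $\|X\|$ elsewhere.
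\end{proof}

\begin{remark}\label{rem:unique}
If $\cP$ is stable, every conditional expectation satisfies \eqref{eq:agg}.
\end{remark}

\begin{proof}
Let $P\in\cP$. Lemma \ref{lem:easy}(a) and Lemma \ref{lem:opt} give $\cE(X|\cG)\ge Y_P(X|\cG)$ $P$-a.s. For $Z:=Z_P(X|\cG)\vee(-\|X\|)$ and $A\in\cG$, \eqref{eq:def} and Proposition \ref{prop:upper} give $E_P[1_A(\cE(X|\cG)-Z)]\le\cE(1_A(X-Z))\le0$. This is the opposite inequality.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\cP$ be stable. Assume either that $\cP$ is weakly closed, or that {\rm(M)} holds and CH fails. For every $Q\in\cP$ there is $G_Q\in\cG$ with $G_Q\subset\Omega_Q$ and $Q(G_Q)=1$ such that
\[ P\otimes_AQ\in\cP\qquad\text{for all }P\in\cP\text{ and all }A\in\cG\text{ with }A\subset G_Q. \]
\end{proposition}

\begin{proof}
Call $A\in\cG$ \emph{good for} $P\in\cP$ if $A\subset\Omega_Q$ and $P\otimes_AQ\in\cP$. By pairwise stability, subsets in $\cG$ and finite unions of good sets are good, because
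\begin{align*}
P\otimes_{A'}Q&=P\otimes_{A'}(P\otimes_AQ)&&\text{for }A'\subset A,\\
P\otimes_{A\cup A'}Q&=(P\otimes_AQ)\otimes_{A'}(P\otimes_{A'}Q).
\end{align*}
Limits in total variation give countable unions. Hence there is a good set $A_P$ which contains every other one up to a $P$-null set. Moreover, stability implies:
\begin{itemize}
\item[($*$)] For each probability $m$ on $\cP$, some set of full $Q$-measure is good for $m$-almost every $P$.
\end{itemize}
Indeed, take the part of $\Omega_Q$ where the $\cG$-density of $Q$ with respect to $Q+\bar P$ is positive.

Suppose first that $\cP$ is weakly closed. Fix $X_k$ from \eqref{eq:closed} and put
\[ h_P:=E_Q[X_k|\cG]-E_P[X_k|\cG],\qquad d\nu_P:=h_P^+\,dP,\qquad a_P:=-E_P[X_k]. \]
For all $A\in\cG$ one has $E_{P\otimes_AQ}[X_k]=E_P[1_Ah_P]-a_P$. If $D$ is good for $P$, so is $D\cap\{h_P>0\}$, and therefore $\nu_P(D)\le a_P$. By ($*$) and Lemma \ref{lem:exchange} there is $D_k\in\cG$ with $Q(D_k)=1$ and $\nu_P(D_k)\le a_P$ for all $P\in\cP$. By \eqref{eq:closed}, the set $G_Q:=\Omega_Q\cap\bigcap_kD_k$ is as required.

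In the second case, let $U$ be the set of pairs $(P,\nu)$ with $P\in\cP$, $\nu\le P$, and $\nu(A_P)=0$. For $P\in\cP$ and $\nu\le P$, one has $\nu(A_P)>0$ if and only if there is a compact $K\subset S$ such that $A=\Omega_Q\cap\phi^{-1}(K)$ satisfies $P\otimes_AQ\in\cP$ and $\nu(A)>0$. Both $P\otimes_AQ$ and $\nu(A)$ are Borel functions of $(P,\nu,K)$, so this condition is analytic. Thus $U$ is a difference of analytic sets, and hence a union of Borel sets $U_\xi$, $\xi<\omega_1$.

If $D$ is good for $P$ and $(P,\nu)\in U$, then $\nu(D)=0$. By ($*$), Lemma \ref{lem:exchange} therefore applies to each $U_\xi$ with $a=0$. It gives sets $D_\xi\in\cG$ with $Q(D_\xi)=1$ and $\nu(D_\xi)=0$ for $(P,\nu)\in U_\xi$. Since $\aleph_1<\fc$, axiom (M) provides $G_Q\in\cG$ of full $Q$-measure inside $\Omega_Q\cap\bigcap_\xi D_\xi$. For each $P\in\cP$ the pair $(P,P(\cdot\setminus A_P))$ lies in $U$. Hence $P(G_Q\setminus A_P)=0$, and $G_Q$ is good for $P$.
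\end{proof}

\subsection{Construction of the kernels}

By the isomorphism theorem for measures, (M) carries over to every Borel probability on a Polish space. Under (M), the pointwise supremum of fewer than $\fc$ many $\cG$-universally measurable functions thus agrees with their essential supremum under each probability. In particular it is again $\cG$-universally measurable.

\begin{theorem}\label{thm:dynamic}
Assume {\rm(M)}, and that CH fails or $\cP$ is weakly closed. Let $\mathbb G$ be the family of all countably generated $\sigma$-fields $\cG\subset\cF$ for which $\cP$ is stable. There are kernels $\cP_\cG$, $\cG\in\mathbb G$, such that the functionals \eqref{eq:kernel}, with $\sup\emptyset:=-\infty$, have the following properties for all $X\in\cL(\cF)$ and $\cG,\cH\in\mathbb G$.
\begin{itemize}
\item[(a)] $\cE(X|\cG)$ is $\cG$-universally measurable and satisfies \eqref{eq:agg}.
\item[(b)] $\cE(X)=\cE(\cE(X|\cG))$ and $\cP=\cP\otimes\cP_\cG$.
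\item[(c)] If $\cG\subset\cH$, then $\cE(\cE(X|\cH)|\cG)=\cE(X|\cG)$ $P$-a.s.~for every $P\in\cP$.
\end{itemize}
\end{theorem}

\begin{proof}
For each $\cG\in\mathbb G$, fix the functions $Z_\mu(X|\cG)$ of Proposition \ref{prop:upper} and the sets $G_Q=G_Q(\cG)$ of Proposition \ref{prop:lower}. Two observations are needed. First, for $P,Q\in\cP$ the measure $P\otimes_{G_Q}Q$ is a prior which agrees with $P$ on $\cG$. Hence
\begin{equation}\label{eq:F1}
E_Q[X|\cG]\le Y_P(X|\cG)\qquad P\text{-a.s.~on }G_Q.
\end{equation}
Second, let $\cG\subset\cH$ and $Q\in\cP$, and let $W$ be universally measurable and bounded above with $W=Y_Q(X|\cH)$ $Q$-a.s. Then for every $\mu\in\fP(\Omega)$,
\begin{equation}\label{eq:F2}
E_Q[X|\cG]\le E_Q[W|\cG]\le Z_\mu(X|\cG)\qquad Q\text{-a.s.}
\end{equation}
The left inequality holds as $W\ge E_Q[X|\cH]$ $Q$-a.s. For the right one, Lemma \ref{lem:opt} gives $Q'\in\cP$ with $Q'=Q$ on $\cH$ and $E_{Q'}[X|\cH]\ge W-\varepsilon$ $Q$-a.s. Then $E_Q[W|\cG]-\varepsilon\le E_{Q'}[X|\cG]\le Z_\mu(X|\cG)$ $Q$-a.s.

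\emph{The recursion.} The set $\mathbb G\times\cL(\cF)\times\fP(\Omega)$ has cardinality $\fc$. Enumerate it as $(\cG_\alpha,X_\alpha,Q_\alpha)$, $\alpha<\fc$, and write $R_\alpha:=(Q_\alpha)_{\cG_\alpha}$. Sets $H_\alpha\in\cG_\alpha$ will be chosen with $H_\alpha=\emptyset$ if $Q_\alpha\notin\cP$, and with $H_\alpha\subset G_{Q_\alpha}(\cG_\alpha)$ and $Q_\alpha(H_\alpha)=1$ otherwise. Given $H_\delta$ for $\delta<\alpha$, put
\begin{align*}
V_\alpha(X|\cG)(\omega)&:=\sup\{E_{R_\delta(\omega)}[X]:\delta<\alpha,\ \cG_\delta=\cG,\ \omega\in H_\delta\},\\
W_{\alpha,\beta}&:=V_\alpha(X_\beta|\cG_\beta)\vee Z_{Q_\alpha}(X_\beta|\cG_\beta)\qquad\text{for }\beta\le\alpha.
\end{align*}
By (M), $W_{\alpha,\beta}$ is $\cG_\beta$-universally measurable. Suppose that $Q_\alpha\in\cP$. Then \eqref{eq:F1} and (M) show that
\begin{equation}\label{eq:W}
W_{\alpha,\beta}=Y_{Q_\alpha}(X_\beta|\cG_\beta)\qquad Q_\alpha\text{-a.s.}
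\end{equation}
By Proposition \ref{prop:upper} and \eqref{eq:F2}, each of the inequalities
\begin{align}
E_{R_\alpha(\cdot)}[X_\beta]&\le Z_{Q_\gamma}(X_\beta|\cG_\alpha)&&\text{for }\beta,\gamma\le\alpha,\label{eq:R1}\\
E_{R_\alpha(\cdot)}[W_{\alpha,\beta}]&\le Z_{Q_\beta}(X_\beta|\cG_\alpha)&&\text{for }\beta\le\alpha\text{ with }\cG_\alpha\subset\cG_\beta\label{eq:R2}
\end{align}
holds $Q_\alpha$-a.s. There are fewer than $\fc$ of them. So, by (M), $H_\alpha$ can be chosen such that all of them hold everywhere on $H_\alpha$. This completes the recursion. Define
\[ \cP_\cG(\omega):=\{R_\alpha(\omega):\alpha<\fc,\ \cG_\alpha=\cG,\ \omega\in H_\alpha\}. \]
Then $Q_\cG\in\cP_\cG$ $Q$-a.s.~for each $Q\in\cP$. Further, \eqref{eq:R1} at the stages $\delta\ge\alpha$, with $\gamma=\alpha$, gives
\begin{equation}\label{eq:bound}
V_\alpha(X_\beta|\cG_\beta)\le\cE(X_\beta|\cG_\beta)\le W_{\alpha,\beta}\qquad\text{everywhere, for }\beta\le\alpha.
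\end{equation}

\emph{Proof of (a).} Let $\mu\in\fP(\Omega)$ and write $(\cG,X,\mu)=(\cG_\beta,X_\beta,Q_\beta)$. For each $Q\in\cP$ one has $\cE(X|\cG)\ge E_Q[X|\cG]$ $Q$-a.s., and hence $\mu$-a.s.~on $D(\mu,Q)$. Countably many $Q$ attain the essential supremum, so $\cE(X|\cG)\ge Z_\mu(X|\cG)$ $\mu$-a.s. Together with \eqref{eq:bound} this shows $\cE(X|\cG)=W_{\beta,\beta}$ $\mu$-a.s. As $\mu$ was arbitrary, $\cE(X|\cG)$ is $\cG$-universally measurable. For $\mu\in\cP$, \eqref{eq:W} and Lemma \ref{lem:opt} give \eqref{eq:agg}.

\emph{Proof of (b).} The tower property follows from (a) and \eqref{eq:sandwich}, and $\cP\subset\cP\otimes\cP_\cG$ was noted above. If $P\in\cP\otimes\cP_\cG$, then $E_P[X]\le E_P[\cE(X|\cG)]\le\cE(X)$ for all bounded Borel $X$. So $P\in\cP$ by saturation.

\emph{Proof of (c).} Write $(\cH,X,P)=(\cG_\beta,X_\beta,Q_\beta)$ and $W:=\cE(X|\cH)$. By (a), \eqref{eq:F2} applies to $W$ under every prior. Consider an index $\alpha$ with $\cG_\alpha=\cG$ and $Q_\alpha\in\cP$. If $\alpha\ge\beta$, then \eqref{eq:bound} and \eqref{eq:R2} give
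\[ E_{R_\alpha(\cdot)}[W]\le Z_P(X|\cG) \]
everywhere on $H_\alpha$. If $\alpha<\beta$, the same inequality holds $P$-a.s.~on $H_\alpha$, by \eqref{eq:F2} for the prior $P\otimes_{H_\alpha}Q_\alpha$. Hence (M) yields $\cE(W|\cG)\le Z_P(X|\cG)=\cE(X|\cG)$ $P$-a.s. Conversely, if $Q\in\cP$ agrees with $P$ on $\cG$, then $\cE(W|\cG)\ge E_Q[W|\cG]\ge E_Q[X|\cG]$ $P$-a.s. Now \eqref{eq:agg} finishes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm:main} and \ref{thm:closed}}]
Let $\cP$ be stable and take $\cP_\cG$ from Theorem \ref{thm:dynamic}. The set where $\cP_\cG$ is empty equals $\{\cE(0|\cG)=-\infty\}$, so it is $\cG$-universally measurable and null under every prior. On this set, redefine $\cP_\cG(\omega)$ as the set of all probabilities on $[\omega]_\cG$. The supremum of $X\in\cL(\cF)$ over $[\omega]_\cG$ is an upper semianalytic function of $\phi(\omega)$, so the result is a disintegration. Thus (i) implies (iii). Trivially (iii) implies (ii), and (ii) implies (i) by Lemma \ref{lem:easy}(b). The last claim of Theorem \ref{thm:main} is Remark \ref{rem:unique}.

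Finally, (iii) implies (v), and (v) implies (iv) by Lemma \ref{lem:easy}(a). For weakly closed sets, (iv) implies (i) by Lemma \ref{lem:easy}(c).
\end{proof}

\subsection{The tower property for analytic kernels}

\begin{proof}[{\bf Proof of Theorem \ref{thm:tower}}]
The graph of $\cP_\cG$ is analytic by Corollary \ref{cor:sat}. Selecting $\varepsilon$-optimal members of $\cP_\cG(\omega)$ in a $\cG$-universally measurable way gives
\begin{equation}\label{eq:comp}
\cE(\cE(X|\cG))=\sup_{P\in\cP\otimes\cP_\cG}E_P[X]\qquad\text{for }X\in\cL(\cF).
\end{equation}
So $\cP=\cP\otimes\cP_\cG$ implies the tower property. For the converse, consider the analytic set
\[ \mathcal R:=\{P\in\fP(\Omega):P_\cG(\cdot)\in\cP_\cG(\cdot)\ P\text{-a.s.}\}\supset\cP\otimes\cP_\cG. \]
It suffices to show that $\mathcal R$ is saturated. Indeed, the tower property and \eqref{eq:comp} then give $\cP\otimes\cP_\cG\subset\cP$ and $\cP\subset\mathcal R$, and the latter means $\cP\subset\cP\otimes\cP_\cG$. By Corollary \ref{cor:sat}, two closure properties have to be checked.

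Let $m$ be a probability on $\mathcal R$, and let $m_\omega$ be the conditional law of $P$ given $\cG$ under $m(dP)P(d\omega)$. For $\bar P$-almost every $\omega$ one has $\bar P_\cG(\omega)=\int P_\cG(\omega)\,m_\omega(dP)$, and $P_\cG(\omega)\in\cP_\cG(\omega)$ for $m_\omega$-almost every $P$. As $\cP_\cG(\omega)$ is closed under mixtures, $\bar P\in\mathcal R$.

Next let $P$ be in the total variation closure of $\mathcal R$, and let $d(\omega)\le2$ be the total variation distance from $P_\cG(\omega)$ to $\cP_\cG(\omega)$. The function $-d$ is upper semianalytic in $\phi(\omega)$. For $Q\in\mathcal R$, let $\rho$ be the minimum of the restrictions of $P$ and $Q$ to $\cG$. Since the conditional laws are carried by the atoms,
\[ \int d\,d\rho\le\int\|P_\cG-Q_\cG\|\,d\rho=\Big\|\int(P_\cG-Q_\cG)\,d\rho\Big\|\le2\|P-Q\|. \]
Hence $E_P[d]\le4\|P-Q\|$ for all $Q\in\mathcal R$, and so $d=0$ $P$-a.s. As $\cP_\cG(\omega)$ is closed in total variation, $P\in\mathcal R$.
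\end{proof}

\section{Applications and examples}\label{sec:app}

\subsection{Dynamic programming on path space}

Let $\Omega=C([0,\infty),\mathbb R^d)$ with its raw filtration $(\cF_t)$, and let $\mathcal T$ be any family of finite stopping times. By Galmarino's test each $\cF_\tau$ is countably generated. The first consequence produces a time-consistent family from a single set of probabilities.

\begin{corollary}
Assume {\rm(M)}. Let $\cP$ be nonempty, convex, weakly closed, and pairwise stable for $\cF_\tau$ for every $\tau\in\mathcal T$. Then there are kernels $\cP_{\cF_\tau}$ whose conditional expectations are universally measurable and satisfy \eqref{eq:agg}, and for which
\begin{equation}\label{eq:dpp}
\cE(X|\cF_\sigma)=\cE(\cE(X|\cF_\tau)|\cF_\sigma)
\end{equation}
holds almost surely under every prior, for all $X\in\cL(\cF)$ and $\sigma\le\tau$ in $\mathcal T$.
\end{corollary}

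\begin{proof}
Combine Lemma \ref{lem:easy}(c) with Theorem \ref{thm:dynamic}.
\end{proof}

Nutz and van Handel \cite{nvh} derive \eqref{eq:dpp} from three hypotheses on the kernels: analytic graph, invariance under conditioning, and stability under pasting. The second consequence, which holds in ZFC, shows that the last two are necessary once the kernels are saturated.

\begin{corollary}
For $\tau\in\mathcal T$, let $\cE(\cdot|\cF_\tau)$ be given by a kernel with nonempty values and analytic graph, and let $\cP_{\cF_\tau}$ be the saturated kernel. For $\sigma\le\tau$, the identity \eqref{eq:dpp} holds everywhere for all $X\in\cL(\cF)$ if and only if
\[ \cP_{\cF_\sigma}(\omega)=\cP_{\cF_\sigma}(\omega)\otimes\cP_{\cF_\tau}\qquad\text{for all }\omega\in\Omega. \]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:tower} to each set of priors $\cP_{\cF_\sigma}(\omega)$.
\end{proof}

\subsection{Stable priors without a conditional expectation}

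Let $\mathbb T:=\mathbb R/\mathbb Z$, and let $\lambda$ be the uniform distribution on $\Gamma:=[0,1]\times\mathbb T$. For $z=(c,b)\in\Gamma$ consider the line $\ell_z:=\{(x,cx+b):x\in[0,1]\}$ with its uniform distribution $\lambda_z$. Distinct lines meet in at most two points, and $\int\lambda_{(c,b)}\,db=\lambda$ for every $c$.

Let $\Omega:=\Gamma\times\{0,1\}$, denote the last coordinate by $y$, and let $\cG$ be generated by the projection onto $\Gamma$. Write $\mathcal U$ for the closed set of probabilities on $\Omega$ under which the first coordinate is uniform. For a coanalytic set $T\subset\Gamma$ put
\[ \cP_T:=\{P\in\mathcal U:P(\ell_z\times\{1\})=0\text{ for all }z\in T\}. \]
Call $T$ \emph{thin} if all its compact subsets are countable. Call it \emph{rich} if every $\lambda$-null Borel set is $\lambda_z$-null for some $z\in T$.

\begin{example}\label{ex:lines}
The set $\cP_T$ is a pairwise stable set of priors. If $T$ is thin, it is stable. If $T$ is rich, it has no conditional expectation and is not of the form $\cP_T\otimes\cP_\cG$. In particular, the choice $T=\Gamma$ shows in ZFC that pairwise stability does not suffice in Theorem \ref{thm:main}.
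\end{example}

\begin{proof}
The set $\cP_T$ contains $\lambda\otimes\delta_1$ and all $\lambda_z\otimes\delta_0$. It is saturated, being defined by linear constraints on bounded Borel functions. Each $P\in\mathcal U$ charges only countably many of the sets $\ell_z\times\{0,1\}$. By the Lusin--Novikov theorem, the corresponding $z$ are enumerated by Borel functions $z_n(P)$ with Borel domains. Now $P\in\cP_T$ if and only if $z_n(P)\notin T$ for each $n$ such that $z_n(P)$ is defined and $P(\ell_{z_n(P)}\times\{1\})>0$. Hence $\cP_T$ is analytic. It is pairwise stable because $P\ll_AQ$ implies $P\otimes_AQ\ll P+Q$.

Let $T$ be thin, and let $m,Q,A$ satisfy $\bar P\ll_AQ$. By inner regularity, the law of each $z_n$ under $m$ is purely atomic on $T$. So there is a countable $T_0\subset T$ such that $m$-almost every $P$ vanishes on $\ell_z\times\{0,1\}$ for all $z\in T\setminus T_0$. The same is true of $P\otimes_AQ$, which agrees with $P$ on $\cG$ for almost every $P$. For $z\in T_0$, pairwise stability gives
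\[ \int(P\otimes_AQ)(\ell_z\times\{1\})\,m(dP)=(\bar P\otimes_AQ)(\ell_z\times\{1\})=0. \]
Thus $P\otimes_AQ\in\cP_T$ for $m$-almost every $P$.

Let $T$ be rich. If a conditional expectation exists, Lemma \ref{lem:easy}(a) for $Q=\lambda\otimes\delta_1$ gives $\cE(y|\cG)\ge1$ outside a $\lambda$-null set. This inequality then holds $\lambda_z$-a.s.~for some $z\in T$. For $A=\ell_z\times\{0,1\}$ one obtains $0=\cE(1_Ay)=\cE(1_A\cE(y|\cG))\ge1$, a contradiction. Similarly, $\cP_T=\cP_T\otimes\cP_\cG$ would imply that the value of $\cP_\cG$ on the atom $\{s\}\times\{0,1\}$ contains $\delta_{(s,1)}$ for $\lambda$-almost every $s\in\Gamma$. Then $\lambda_z\otimes\delta_1\in\cP_T$ for some $z\in T$, which is false.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:sharp}(a)}]
It remains to find a coanalytic set which is both thin and rich. Under $V=L$ there is a function $\mathbb N^{\mathbb N}\to\mathbb N^{\mathbb N}$ whose graph is coanalytic and has no nonempty perfect subset \cite[Section 5A]{mosch}. Transport the graph and its projection onto the first coordinate by Borel isomorphisms. This gives a coanalytic set $C\subset[0,1]$ whose compact subsets are countable, and a Borel map $\pi\colon[0,1]\to\{0,1\}^{\mathbb N}$ with $\pi(C)=\{0,1\}^{\mathbb N}$.

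Take a universal $G_\delta$ subset of $\{0,1\}^{\mathbb N}\times\Gamma$ and delete its sections of positive $\lambda$-measure. The result is a Borel set $N$ with null sections such that every null set lies in one of them. For each $c$, one has $\lambda_{(c,b)}(N_{\pi(c)})=0$ for almost every $b$. By uniformization for sets with large sections, such a $b=b(c)$ can be chosen as a Borel function of $c$. The set $T:=\{(c,b(c)):c\in C\}$ is coanalytic and rich. It is thin, as its compact subsets project injectively onto compact subsets of $C$.
\end{proof}

Both $V=L$ and Martin's axiom with the negation of CH are consistent relative to ZFC. So the independence claimed in Theorem \ref{thm:sharp} follows from part (a) and Theorem \ref{thm:main}.

\subsection{The classical essential supremum}

\begin{proof}[{\bf Proof of Theorem \ref{thm:sharp}(b)}]
Let $\Omega:=\mathbb T^2$ with coordinates $(x,y)$, let $\cG:=\sigma(x)$, and let $\lambda$ now be Lebesgue measure on $\mathbb T$. Let $\cP$ be the Borel set of all $P$ with first marginal $\lambda$ and $P\ll\lambda\otimes P_2$, where $P_2$ is the second marginal. The latter condition says that $P$ vanishes on every Borel set $B$ all of whose sections $\{x:(x,y)\in B\}$ are $\lambda$-null. Hence $\cP$ is saturated. All priors agree on $\cG$ and $P\otimes_AQ\ll P+Q$, so $\cP$ is stable.

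Suppose that $\cP_\cG$ is a disintegration, and put
\[ W:=\{(y,u)\in\mathbb T^2:\delta_{(y-u,y)}\in\cP_\cG(y-u,y)\}. \]
For each $y$ the measure $\lambda\otimes\delta_y$ is a prior, so $(y,u)\in W$ for almost every $u$. For each $u$ the function $X=1_{\{y-x=u\}}$ satisfies $\cE(X)=0$. By the tower property $\cE(X|\cG)=0$ almost everywhere, so $(y,u)\notin W$ for all $y$ outside a null set $N_u$.

Such a set $W$ is excluded by the following well-known argument, compare \cite{freiling}. After adding $\aleph_2$ random reals to a model of CH, there is a non-null set $J\subset\mathbb T$ of cardinality $\aleph_1$, and $\mathbb T$ is not covered by $\aleph_1$ null sets \cite{bj}. For $y\notin\bigcup_{u\in J}N_u$ one has $(y,u)\notin W$ for all $u\in J$. This is a contradiction.
\end{proof}

\begin{remark}
In ZFC, no kernel with analytic graph has the tower property for this set of priors. Otherwise Theorem \ref{thm:tower} would give a disintegration for which $W$ is analytic, in conflict with Fubini's theorem.
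\end{remark}

\subsection{A closed set without a semianalytic conditional expectation}

\begin{proof}[{\bf Proof of Theorem \ref{thm:sharp}(c)}]
Let $\Omega$ be the Polish space of pairs $(s,y)$, where $s$ is an infinite subset of $\{1,2,\dots\}$ and $y\in\{0,1\}$. Let $\cG:=\sigma(s)$ and $N_k:=|s\cap[1,k]|$. Define
\[ \cP:=\{P\in\fP(\Omega):P(N_k\ge j\text{ and }N_k-y\text{ is odd})\le1/j\text{ for all }j,k\ge1\}. \]
The events involved are clopen, so $\cP$ is convex and weakly closed. Since $N_k\to\infty$, the parity of $N_k$ converges to $y$ in probability under every $P\in\cP$. Thus, for $P,Q\in\cP$, the coordinate $y$ agrees $(P+Q)$-a.s.~with a $\cG$-measurable function. It follows that $P\otimes_AQ=P$ whenever $P\ll_AQ$.

For every infinite set $H=\{h_0<h_1<\cdots\}$ and $i\in\{0,1\}$, there is $P\in\cP$ under which $s\subset H$ and $y=i$. To construct it, group the pairs $\{h_{2l-1},h_{2l}\}$, $l\ge1$, into consecutive blocks, the $n$-th of which contains $2n$ pairs. Choose one pair uniformly from each block. Let $s$ be the union of the chosen pairs, together with $h_0$ if $i=1$. For fixed $k$, the event that $N_k\ge1$ and $N_k-i$ is odd occurs only if $h_{2l-1}\le k<h_{2l}$ for a chosen pair. At most one $l$ qualifies. If this pair lies in block $n$, the event has probability $1/(2n)$ and implies $N_k\le2n$. Hence $P\in\cP$.

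So $\cP$ is a set of priors, and it is stable by Lemma \ref{lem:easy}(c). By Remark \ref{rem:unique}, a conditional expectation satisfies $\cE(y|\cG)=y$ almost surely under every prior. If $\cE(y|\cG)$ were upper semianalytic, the set $\{s:\cE(y|\cG)\ge1\}$ would be analytic. By Silver's theorem it would contain all or none of the infinite subsets of some infinite $H$. This contradicts the previous paragraph, with $i=0$ in the first case and $i=1$ in the second.
\end{proof}

\appendix

\section{Facts on analytic sets}

A subset of a Polish space is analytic if it is a Borel image of a Borel set, and coanalytic if its complement is analytic. A function $f$ is upper semianalytic if all sets $\{f\ge c\}$ are analytic. The following results are used; see \cite[Chapter 7]{bs} and \cite[Sections 18, 25, 29]{kechris}.

Analytic sets are universally measurable. If $f(u,\omega)$ is bounded and upper semianalytic, then so are $u\mapsto\sup_\omega f(u,\omega)$ and $(u,\nu)\mapsto\int f(u,\cdot)\,d\nu$, where $\nu$ ranges over the subprobabilities. Suprema of upper semianalytic functions over the sections of an analytic set admit universally measurable $\varepsilon$-optimal selections (Jankov--von Neumann). Consequently, every probability on a Borel image of an analytic set $U$ is the image of a probability on $U$. Analytic and coanalytic sets are unions of $\aleph_1$ Borel sets (Sierpi\'nski).

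A Borel set with countable sections is a countable union of graphs of Borel functions with Borel domains (Lusin--Novikov). A Borel set all of whose sections have positive Lebesgue measure contains the graph of a Borel function. For every analytic family of infinite subsets of $\mathbb N$, there is an infinite $H\subset\mathbb N$ such that all or none of the infinite subsets of $H$ belong to the family (Silver).

\section{The separation theorem}

The results of this appendix go back to Mokobodzki and Dellacherie, see \cite[Chapter XI]{dm} and \cite{dellacherie,maitra}. A proof in ZFC of the form needed here is included.

\begin{theorem}\label{thm:sep}
Let $\mu$ be a finite measure on a Polish space $E$ and let $U$ be a nonempty analytic set. Let the subprobabilities $\nu_u$ on $E$ and the numbers $a_u\in[0,1]$ be Borel in $u\in U$. Put $F(f,\nu,a):=\int(1-f)\,d\mu+\int f\,d\nu-a$. Then
\[ \inf_f\sup_{u\in U}F(f,\nu_u,a_u)=\sup_m\inf_f\int F(f,\nu_u,a_u)\,m(du), \]
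where $f\colon E\to[0,1]$ is Borel and $m$ is a probability on $U$.
\end{theorem}

\begin{proof}
The inequality $\ge$ is clear. After a Borel embedding, $E$ may be assumed compact. Then the pairs $(\nu,a)$ form a compact metrizable space. For a subset $A$ of this space put
\[ c(A):=\inf_f\sup_{(\nu,a)\in A}F(f,\nu,a),\qquad c(\emptyset):=-1. \]
The set function $c$ is increasing. Let $A_n\uparrow A$, and choose $f_n$ with $F(f_n,\cdot)\le c(A_n)+1/n$ on $A_n$. By weak compactness in $L^2(\mu)$ and Mazur's lemma, there are convex combinations $g_n$ of $f_n,f_{n+1},\dots$ which converge $\mu$-almost everywhere. For $f:=\liminf_ng_n$, dominated convergence under $\mu$ and Fatou's lemma under $\nu$ give $F(f,\cdot)\le\sup_nc(A_n)$ on $A$. Hence $c(A_n)\uparrow c(A)$.

For a nonempty compact set $K$, the minimax theorem \cite{fan} yields
\[ c(K)\le\inf_{f\text{ continuous}}\max_KF(f,\cdot)=\max_{m\in\fP(K)}\inf_{f\text{ continuous}}\int F(f,\cdot)\,dm. \]
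For fixed $m$, the last infimum does not change if it is taken over Borel $f$, because continuous functions are dense in $L^1$ of any finite measure. The right hand side is therefore at most $c(K)$, and equality holds throughout. In particular, $c(K)<r$ implies $c(O)<r$ for some open $O\supset K$.

Thus $c+1$ is a capacity. The set $A:=\{(\nu_u,a_u):u\in U\}$ is analytic, so Choquet's capacitability theorem \cite[Theorem 30.13]{kechris} gives $c(A)=\sup_Kc(K)$, where $K\subset A$ is compact. Every probability on such a $K$ is the image of a probability on $U$, which proves the inequality $\le$.
\end{proof}

\begin{corollary}\label{cor:sat}
Let $\cP_0\subset\fP(\Omega)$ be nonempty and analytic. The smallest saturated set $\cP\supset\cP_0$ is the total variation closure of the mixtures of $\cP_0$. It is analytic and has the same upper expectation as $\cP_0$ on the bounded universally measurable functions. If $\cP_0$ depends on a parameter and has analytic graph, then so does $\cP$.
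\end{corollary}

\begin{proof}
The set $\cP$ consists of all $Q$ with $E_Q[X]\le\sup_{P\in\cP_0}E_P[X]$ for bounded Borel $X$. It contains the stated closure. For $Q\in\cP$, apply Theorem \ref{thm:sep} with $\mu=Q$, $U=\cP_0$, $\nu_P=P$, and $a=0$. The left hand side is at least $1$. So for each $\varepsilon>0$ there is a mixture $\bar P$ with $E_{\bar P}[f]\ge E_Q[f]-\varepsilon$ for all Borel $f\colon\Omega\to[0,1]$, that is, $\|Q-\bar P\|\le2\varepsilon$.

Hence $Q\in\cP$ if and only if for every $n$ there is $m$ with $m(\cP_0)=1$ and $\|Q-\int P\,m(dP)\|\le1/n$. This condition is analytic, jointly in $Q$ and the parameter. Finally, a bounded universally measurable function has a bounded Borel minorant which agrees with it $Q$-a.s., so the two upper expectations coincide.
\end{proof}

\end{document}
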